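\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\I}{\mathcal I}

\title{\bf Classification of radial motion around\\
Kerr--Newman--(anti-)de Sitter black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We classify the radial motion of a massive test particle of arbitrary electric charge in the exterior of any Kerr--Newman--(anti-)de Sitter black hole, extremal or not. This extends the Kerr classification of Comp\`ere, Liu and Long to a family in which the radial potential is a sextic. Apart from one case of exact force balance, there are precisely 8, 12 and 18 root structures for negative, zero and positive cosmological constant $\Lambda$, and none contains more than one potential well. We derive the corresponding phase space. For $\Lambda\ge0$ we prove that bounded motion requires a non-negative Carter constant and obeys upper and lower energy bounds, whatever the charge of the particle. This rules out stable halo orbits, whose absence in Kerr--Newman had been observed numerically. For $\Lambda<0$ the bound on the Carter constant fails. For geodesics, we parametrize the entire separatrix in closed form by a radius and one angle, and we give a necessary and sufficient condition on the black hole for bounded orbits of any inclination to exist.
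\end{abstract}

\tableofcontents

\section{Introduction}

Models of inspirals, of collisionless matter and of energy extraction all start from the list of orbits that a black hole admits. Once the black hole carries charge, or the cosmological constant is nonzero, two more forces compete with gravity and the centrifugal barrier. One would like to know which features of Kerr motion survive. Can a second potential well open? Can a bounded orbit stay away from the equator, or have negative energy?

Carter separated the equations of motion in the whole Kerr--Newman--(anti-)de Sitter family in 1968 \cite{Carter}. For Kerr, Wilkins showed that bounded geodesics have $E^2<1$ \cite{Wilkins}, Bardeen, Press and Teukolsky gave the constants of circular orbits \cite{BPT}, and Contopoulos showed that negative energy orbits fall into the black hole \cite{Contopoulos}. Spherical orbits were parametrized by their polar turning point \cite{Shakura} and by their Carter constant \cite{Teo,Kraniotis}, and the boundary of bounded motion was studied in \cite{SW,NgTeo}. Comp\`ere, Liu and Long \cite{CLL} then classified the radial geodesic motion of the nonextremal Kerr exterior. They found twelve root structures, described their phase space and parametrized the separatrix.

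Beyond Kerr, orbit types have been catalogued in Kerr--(anti-)de Sitter \cite{HLKK}, in Kerr--Newman \cite{HX,WLL} and in Kerr--Newman--(anti-)de Sitter \cite{Soroushfar}, mainly by computing the curves of double roots and drawing them for representative parameters. Circular and axial orbits with $\Lambda\ne0$ were analyzed in \cite{SH,SS,VZ}. A numerical survey found no stable off-equatorial circular (``halo'') orbit of a charged particle outside a Kerr--Newman horizon \cite{KSK}. Most recently, Piattella \cite{Piattella} classified generic geodesics algebraically, from Vieta's formulae and the rule of signs, in Schwarzschild, Kerr and Schwarzschild--de Sitter. To our knowledge, no classification of exterior motion has been proven for the full family. The problem has seven dimensionless parameters and a radial potential of degree six.

In this paper we give such a classification, without using any discriminant. Future-directed motion takes place where a parabola, which contains the energy, angular momentum and charge of the particle, lies above the graph of a function $W$. We show that the third derivative of $W$ is positive for $\Lambda\le0$, with one degenerate exception, and changes sign at most once for $\Lambda>0$. This fixes the shape of the phase space. The constraint from polar motion is then imposed through relations between roots and coefficients, in the spirit of \cite{Wilkins,Piattella}.

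Section~\ref{sec:bounds} derives the constraints from polar motion and time orientation. Section~\ref{sec:class} contains the classification (Theorem~\ref{thm:class}), the restrictions on bounded motion (Theorem~\ref{thm:well}) and the phase space. Section~\ref{sec:sep} gives the separatrix (Theorem~\ref{thm:sep}) and the criterion for bounded geodesics (Theorem~\ref{thm:exist}). We conclude in Section~\ref{sec:ccl}. Appendix~\ref{app} shows that every listed root structure occurs.

\section{Constraints on the constants of motion}\label{sec:bounds}

Let $\lambda=\Lambda/3$. The solution with mass parameter $M>0$, spin $a\ge0$ and charge $q$ is
\begin{align}
ds^2&=-\frac{\Delta}{\Xi^2\Sigma}(dt-a\sin^2\theta\,d\phi)^2+\frac{\Sigma}{\Delta}dr^2+\frac{\Sigma}{\Delta_\theta}d\theta^2
+\frac{\Delta_\theta\sin^2\theta}{\Xi^2\Sigma}\big(a\,dt-(r^2+a^2)d\phi\big)^2,\nonumber\\
\Delta&=(r^2+a^2)(1-\lambda r^2)-2Mr+q^2,\qquad A=-\frac{qr}{\Xi\Sigma}(dt-a\sin^2\theta\,d\phi),
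\end{align}
where $\Sigma=r^2+a^2\cos^2\theta$, $\Delta_\theta=1+\lambda a^2\cos^2\theta$ and $\Xi=1+\lambda a^2>0$. We only assume that it describes a black hole, in the following sense.
\begin{itemize}
\item For $\lambda\le0$, $\Delta$ has a positive root. Since $\Delta''>0$, $\Delta(0)\ge0$ and $\Delta'(0)<0$, it then has exactly two real roots $0\le r_-\le r_+$. We set $r_c=\infty$.
\item For $\lambda>0$, $\Delta$ has four real roots $r_n<0\le r_-\le r_+<r_c$.
\end{itemize}
The exterior is $\I=(r_+,r_c)$. Roots are always counted with multiplicity, and a prime denotes $d/dr$ on radial functions. We shall use the identities
\begin{gather}
\tfrac12r\Delta'=\Delta+N-a^2,\qquad N(r)\equiv Mr-q^2-\lambda r^4,\label{N}\\
r\Delta'-\Delta=(1-\lambda a^2)r^2-3\lambda r^4-a^2-q^2 .
\end{gather}
Since $\Delta(r_+)=0\le\Delta'(r_+)$, we have
\begin{equation}
N(r_+)\ge a^2,\qquad 2Mr_+>q^2,\qquad r_+\ge a\ \text{ if }\lambda\ge0.\label{hor}
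\end{equation}
The middle inequality follows from the first for $\lambda\ge0$, and from $\Delta(r_+)=0$ for $\lambda<0$.

Consider a particle of unit mass, charge $\varepsilon$, velocity $u$ and canonical momentum $\pi=u+\varepsilon A$. Its constants of motion are $E=-\Xi\pi_t$, $\ell=\Xi\pi_\phi$ and the separation constant $K$. We define
\begin{equation}
c=\varepsilon q,\qquad b=a(aE-\ell),\qquad Q=K-(aE-\ell)^2 .
\end{equation}
Here $Q$ is the Carter constant, and geodesics have $c=0$. The equations of motion \cite{Carter} are $\Sigma^2\dot r^2=R$ and $\Sigma^2\dot\theta^2=\Theta$, with
\begin{align}
R(r)&=P^2-\Delta\,(r^2+K),\qquad P(r)=Er^2-cr+b,\\
\Theta(\theta)&=\Delta_\theta(K-a^2\cos^2\theta)-\frac{(aE\sin^2\theta-\ell)^2}{\sin^2\theta}.
\end{align}

\subsection{Polar motion: Admissible constants}

We call the constants \emph{admissible} if polar motion exists, that is, if
\begin{equation}
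K\ge\inf_{0<\theta<\pi}\Big[a^2\cos^2\theta+\frac{(aE\sin^2\theta-\ell)^2}{\Delta_\theta\sin^2\theta}\Big].\label{adm}
\end{equation}
This includes motion along the axis, for which $\ell=0$ and $K=a^2$. Admissibility implies $K\ge0$. Since $\Theta(\pi/2)=Q$, all constants with $Q\ge0$ are admissible. Orbits with $Q<0$ never meet the equator and are called vortical. To handle them we introduce
\begin{equation}
G(x)=(Ex+b)^2-(x+a^2)(1-\lambda x)(x+K)=\lambda x^3+\big[E^2-1+\lambda(a^2+K)\big]x^2+\dots\label{G}
\end{equation}
This polynomial enters both potentials. With $z=a^2\cos^2\theta$,
\begin{align}
(a^2-z)\,\Theta&=-G(-z),\\
R(r)&=G(r^2)+(2Mr-q^2)(r^2+K)-2cr(Er^2+b)+c^2r^2.\label{RG}
\end{align}

\begin{lemma}\label{lem:polar}
For admissible constants with $Q<0$,
\begin{equation}
G(x)=(x+z_1)(x+z_2)(\lambda x+\kappa),\qquad 0<z_1,z_2\le\min(a^2,K),\qquad\kappa>0.\label{Gfac}
\end{equation}
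\end{lemma}

\begin{proof}
If $a=0$, \eqref{adm} gives $Q\ge0$. Hence $a>0$, and the motion lies in $0<z\le z_m\equiv\min(a^2,K)$. We have $G(0)=-a^2Q>0$ and $G(-z_m)\ge0$. If $\theta$ is not constant, $G$ is negative somewhere in $(-z_m,0)$. If $\theta$ is constant and off the axis, then $\Theta=d\Theta/d\theta=0$ there, and $G$ has a double root. On the axis, $G=(x+a^2)^2(\lambda x+E^2-1)$. In each case $G$ has two roots in $[-z_m,0)$. Finally, $\kappa=G(0)/(z_1z_2)>0$.
\end{proof}

\subsection{Time orientation: A single inequality}

The vector $\xi=\Xi[(r^2+a^2)\partial_t+a\partial_\phi]$ has squared norm $-\Delta\Sigma$. It is therefore timelike in the whole exterior, ergoregions included, and defines the future direction. Since $P=-u\cdot\xi$, future-directed motion is equivalent to $R\ge0$ together with $P>0$. This gives the standard positive-root condition
\begin{equation}
\boxed{F(r)\equiv P(r)-W(r)\ge0,\qquad W(r)\equiv\sqrt{\Delta\,(r^2+K)}.}\label{F}
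\end{equation}
At any point with $F\ge0$ and $\Theta\ge0$ the constants define a future-directed unit velocity, so the $t$ and $\phi$ motions impose nothing more. Near a zero of $F$ in $\I$ we have $P+W>0$, so that $R=F(P+W)$ has the same sign and the same order of vanishing as $F$. At $r=r_+$, \eqref{F} is the thermodynamic bound $P(r_+)\ge0$.

\section{Classification of radial motion}\label{sec:class}

We use the notation of \cite{CLL}, applied to $F$ instead of $R$. The symbols $|$ and $\rangle$ stand for $r_+$ and $r_c$, the signs $+$ and $-$ for allowed and forbidden intervals, and $k$ adjacent bullets for a root of order $k$. Past-directed solutions are thus removed from the start. In Kerr, a structure beginning with $|-$ covers both cases $\ell=\ell_+(E)$ and $\ell>\ell_+(E)$ of \cite{CLL}.

To \emph{split} a root structure is to replace each multiple root by simple roots separated by alternating signs. A structure \emph{has a well} if its split form contains $-\bullet+\bullet-$. Bounded orbits, which oscillate between two turning points in $\I$, require a well. So do stable and marginally stable spherical orbits.

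\begin{table}[htb]\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|l|l|}\hline
Family & Simple roots only & With multiple roots & Occurs for\\\hline
A & $|-\rangle$ & & any $\Lambda$\\
  & $|+\bullet-\rangle$ & & \\\hline
B & $|+\rangle$,\quad $|-\bullet+\rangle$ & $|+{\bullet\bullet}+\rangle$ & $\Lambda>0$, or\\
  & $|+\bullet-\bullet+\rangle$ & & $\Lambda=0$, $E\ge1$\\\hline
C & $|-\bullet+\bullet-\rangle$ & $|-{\bullet\bullet}-\rangle$,\quad $|+\bullet-{\bullet\bullet}-\rangle$ & $\Lambda<0$, or\\
  & $|+\bullet-\bullet+\bullet-\rangle$ & $|+{\bullet\bullet}+\bullet-\rangle$,\quad $|+{\bullet}{\bullet}{\bullet}-\rangle$ & $\Lambda=0$, $0<E<1$\\\hline
D & $|-\bullet+\bullet-\bullet+\rangle$ & $|-{\bullet\bullet}-\bullet+\rangle$,\quad $|-\bullet+{\bullet\bullet}+\rangle$ & $\Lambda>0$\\
  & & $|-{\bullet}{\bullet}{\bullet}+\rangle$ & \\
  & $|+\bullet-\bullet+\bullet-\bullet+\rangle$ & $|+{\bullet\bullet}+\bullet-\bullet+\rangle$ & \\
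  & & $|+\bullet-{\bullet\bullet}-\bullet+\rangle$ & \\
  & & $|+\bullet-\bullet+{\bullet\bullet}+\rangle$ & \\
  & & $|+{\bullet}{\bullet}{\bullet}-\bullet+\rangle$,\quad $|+\bullet-{\bullet}{\bullet}{\bullet}+\rangle$ & \\
  & & $|+{\bullet\bullet}+{\bullet\bullet}+\rangle$,\quad $|+{\bullet}{\bullet}{\bullet}{\bullet}+\rangle$ & \\\hline
\end{tabular}
\caption{Root structures of future-directed motion. Families A, B, C, D contain 2, 4, 6, 12 structures. Those of C and D have a well.}\label{tab}
\end{table}

\begin{theorem}\label{thm:class}
For any black hole, any particle charge and any admissible constants, the root structure belongs to the following families of Table~\ref{tab}:
\begin{center}
\begin{tabular}{lll}
$\Lambda<0$: & {\rm A, C} & (8 structures),\\
$\Lambda=0$: & {\rm A, B, C} & (12 structures),\\
$\Lambda>0$: & {\rm A, B, D} & (18 structures).
\end{tabular}
\end{center}
The only exception is $F\equiv0$, which occurs for $\Lambda=0$, $a^2+q^2=M^2$, $E=1$, $\ell=a$, $K=0$ and $c=M$. For each sign of $\Lambda$, every listed structure is realized by geodesic constants around some black hole with $q=0$.
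\end{theorem}

The first part is proven in Sections~\ref{sec:W} and \ref{sec:well}, and the last statement in Appendix~\ref{app}.

We first dispose of the case $\lambda=0$, $r_-=r_+$, $K=0$. Admissibility then gives $\ell=aE$, so that $F=r[(E-1)r+M-c]$. Either $F\equiv0$, and the forces balance at every radius, or $F$ has at most one root in $\I$ and the structure is in A or B. We exclude this case in Sections~\ref{sec:W}--\ref{sec:phase}.

\subsection{Number of roots}\label{sec:W}

\begin{lemma}\label{lem:ads}
If $\lambda\le0$, then $W'''>0$ on $\I$.
\end{lemma}

\begin{proof}
Let $m=(r_++r_-)/2>0$. Since $\Delta$ has no cubic term, $W$ is a positive multiple of $f_1f_2f_3$, where
\begin{equation}
f_1=\sqrt{(r-r_-)(r-r_+)},\qquad f_2=\sqrt{(r+m)^2+d^2},\qquad f_3=\sqrt{r^2+K},\label{fi}
\end{equation}
for some $d>0$ if $\lambda<0$. If $\lambda=0$ we take $f_2=1$ instead. Let $\alpha,\beta,\gamma$ be the logarithmic derivatives of $f_1,f_2,f_3$, and let $\alpha_0=1/(r-m)$. Then
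\begin{equation}
0\le\beta,\gamma\le\frac1r<\alpha_0\le\alpha,\qquad \frac{f_1''}{f_1}=-\alpha(\alpha-\alpha_0),\qquad f_2''\ge0,\qquad \frac{f_3''}{f_3}=\frac{K}{f_3^4}.
\end{equation}
Each $f_i^2$ has degree at most two, so $f_i'''=-3f_i''f_i'/f_i$. The Leibniz rule gives
\begin{equation}
\frac{W'''}{3W}=\alpha\big[(\alpha-\alpha_0)(\alpha-\beta-\gamma)+2\beta\gamma\big]
+\frac{f_2''}{f_2}(\alpha+\gamma-\beta)+\frac{f_3''}{f_3}(\alpha+\beta-\gamma).\label{W3}
\end{equation}
The last two terms are non-negative. If $\alpha\ge\beta+\gamma$, the bracket is at least $2\beta\gamma$. Otherwise $0\le\alpha-\alpha_0<\alpha-\beta<\gamma$ and $0<\beta+\gamma-\alpha<\beta$, so the bracket is at least $\beta\gamma$. This settles $\lambda<0$, where $\beta\gamma>0$.

For $\lambda=0$, \eqref{W3} equals $(\alpha-\gamma)[\alpha(\alpha-\alpha_0)+K/f_3^4]$. This is positive unless $r_-=r_+$ and $K=0$.
\end{proof}

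\begin{lemma}\label{lem:ds}
Let $T$ be a real polynomial of degree at most two, and let $R_T=T^2-\Delta\,(r^2+K)$. Suppose that $T-W$ has $k\ge1$ roots in $\I$ and is negative near exactly $j$ of the two ends of $\I$.
\begin{enumerate}
\item[(i)] If $\lambda>0$, or if $\lambda=0$ and the $r^4$ coefficient of $R_T$ is positive, then $R_T$ has at least $k+j$ roots in $[r_+,\infty)$.
\item[(ii)] If $\lambda>0$, then $k+j\le4$.
\end{enumerate}
Moreover, for $\lambda>0$, $W'''$ has at most one zero in $\I$, and $W''''<0$ there.
\end{lemma}

\begin{proof}
(i) The $k$ roots are roots of $R_T$. If $T-W$ is negative to the left of its first root, then $R_T<0$ just to the left of that root. Since $R_T(r_+)=T(r_+)^2\ge0$, this gives one more root. The same holds on the right, using $R_T(r_c)\ge0$ or $R_T\to+\infty$.

(ii) The sextic $R_T$ has no $r^5$ term. Its roots sum to zero, so at most five are positive. Now $k$ is even precisely when $T-W$ has the same sign near both ends. Hence $k+j$ is even, and $k+j\le4$.

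Finally, let $W'''(r_0)=0$, and take for $T$ the second-order Taylor polynomial of $W$ at $r_0$. By (ii), $k=4$ and $j=0$. Thus $T-W$ vanishes to order exactly four at $r_0$ and is positive elsewhere, so $W''''(r_0)<0$. A function whose derivative is negative at each of its zeros has at most one zero.
\end{proof}

We can now list the candidates.
\begin{itemize}
\item Let $\lambda<0$, or $\lambda=0$ and $E<1$. Then $F\to-\infty$ at infinity and $F'''=-W'''<0$. By Rolle's theorem $F$ has at most three roots. This gives A and C.
\item Let $\lambda=0$ and $E\ge1$. The function $W''$ increases to its limit $2$ at infinity, so $F''=2E-W''>0$. A strictly convex $F$ gives A and B.
\item Let $\lambda>0$. Lemma~\ref{lem:ds}(ii) with $T=P$ leaves exactly the 24 structures of Table~\ref{tab}.
\end{itemize}
It remains to exclude C for $\lambda>0$, and for $\lambda=0$ with $E\le0$. This is where polar motion enters.

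\subsection{Root structures with a well}\label{sec:well}

We set $\bar E=E$ for $\lambda=0$ and $\bar E=P(r_c)/r_c^2$ for $\lambda>0$. The latter is proportional to the energy associated with the generator of the cosmological horizon.

\begin{theorem}\label{thm:well}
Let $\lambda\ge0$. For any particle charge, admissible constants whose root structure has a well obey
\begin{equation}
\boxed{Q\ge0,\qquad \bar E>0,\qquad E^2<1-\lambda(a^2+K).}
\end{equation}
\end{theorem}

\begin{proof}
On each side of the block $-\bullet+\bullet-$ there is either a further root or a negative end. Hence $k+j\ge4$. Whenever Lemma~\ref{lem:ds}(i) applies, $R$ therefore has four roots $\rho_i\ge r_+$, not all equal to $r_+$. Let $\sigma_1,\dots,\sigma_4$ be their elementary symmetric polynomials. Comparing the coefficients of $r^6$, $r^5$ and $r^4$ gives
\begin{equation}
R=(\lambda r^2+\lambda\sigma_1r+\tau)\prod_{i=1}^4(r-\rho_i),\qquad R_4=\tau-\lambda(\sigma_1^2-\sigma_2),\label{Rfac}
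\end{equation}
where $R_4=E^2-1+\lambda(a^2+K)$ is the $r^4$ coefficient of $R$. Note that $\sigma_1^2>\sigma_2$ and $\sigma_4>r_+^4$.

\emph{Carter constant.} Suppose that $Q<0$. By \eqref{RG} and \eqref{Gfac},
\begin{equation}
R_4=\kappa+\lambda(z_1+z_2)>0,\qquad R(0)=\kappa z_1z_2-q^2K\le\kappa a^4 .
\end{equation}
Thus \eqref{Rfac} holds, also for $\lambda=0$, and it gives $\tau\ge\kappa$. Using $r_+\ge a$ we obtain $R(0)=\tau\sigma_4>\kappa a^4$, a contradiction. Hence $Q\ge0$, and in particular $|b|\le a\sqrt K$.

\emph{Lower energy bound.} Let $\nu=1/r_c$ and $L=r\,d/dr-1$. With $f_1,f_3$ as in \eqref{fi}, we write $W/(1-\nu r)=g f_1f_3$. Here $g=1$ for $\lambda=0$, and $g=r_c\sqrt{\lambda(r-r_n)/(r_c-r)}$ for $\lambda>0$. In both cases $g$ is positive and nondecreasing on $[0,r_c)$, and $g(0)^2p=\Delta(0)\ge a^2$, where $p=r_+r_-$. With $m=(r_++r_-)/2$ we have $mr>p$ on $\I$ and
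\begin{equation}
L(f_1f_3)=\frac{mr-p}{f_1}\,f_3+\frac{r^2f_1}{f_3},\qquad (mr-p)^2-pf_1^2=(m^2-p)r^2\ge0 .
\end{equation}
It follows that $L(f_1f_3)>\sqrt{pK}$, and therefore
\begin{equation}
L\Big[\frac{W}{1-\nu r}\Big]\ge g\,L(f_1f_3)>g(0)\sqrt{pK}\ge a\sqrt K\ge|b| .\label{LW}
\end{equation}
On the other hand, $P=(1-\nu r)(b+b_1r)+\bar Er^2$ for some constant $b_1$, so that
\begin{equation}
L\Big[\frac{P}{1-\nu r}\Big]=-b+\frac{\bar Er^2}{(1-\nu r)^2}.\label{LP}
\end{equation}
A structure with a well has a root at which $F'\ge0$. At that root $L[F/(1-\nu r)]\ge0$. Together with \eqref{LW} and \eqref{LP}, this forces $\bar E>0$.

\emph{Upper energy bound.} For $\lambda=0$ we have just shown that $E>0$, and $E\ge1$ was excluded by convexity. For $\lambda>0$ we have $\tau\sigma_4=R(0)=-a^2Q-q^2K\le0$. Hence $\tau\le0$, and \eqref{Rfac} gives $R_4<0$.
\end{proof}

For $\lambda>0$, $\bar E>0$ means that the structure ends with $+\rangle$, which excludes C. This completes the first part of Theorem~\ref{thm:class}. For $\lambda=0$, Theorem~\ref{thm:well} extends the bound of \cite{Wilkins} to charged particles. The next statement extends the result of \cite{Contopoulos} and proves the numerical finding of \cite{KSK}.

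\begin{corollary}\label{cor}
Let $\lambda\ge0$ and let the particle have any charge.
\begin{enumerate}
\item[(i)] Every orbit with $\bar E\le0$ is trapped, with root structure $|+\bullet-\rangle$.
\item[(ii)] If $a>0$, every exterior orbit with constant $r$ and constant $\theta\notin\{0,\pi/2,\pi\}$ is radially unstable.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) There is no well, and $F<0$ near $r_c$. The latter holds even if $P(r_c)=0$, because $W$ vanishes only as $\sqrt{r_c-r}$. The structure is therefore in A, and $|-\rangle$ contains no orbit.

(ii) Unless $R''>0$ at the orbit, the structure has a well. By \eqref{G} and Theorem~\ref{thm:well}, $G$ is then strictly concave for $x\le0$. It has a double root at $-a^2\cos^2\theta\in(-a^2,0)$, so $G(-a^2)<0$. But $G(-a^2)$ is a square.
\end{proof}

\paragraph{Negative cosmological constant.} The bound $Q\ge0$ fails around every black hole with $\lambda<0$ and $aq\ne0$. On the axis,
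\begin{equation}
F=(r^2+a^2)(E-U),\qquad U(r)=\frac{cr}{r^2+a^2}+\sqrt{\frac{\Delta}{r^2+a^2}},\qquad Q=a^2(1-E^2).
\end{equation}
Choose $r_1>\max(a,r_+)$ such that $\Delta>r^2+a^2$ for $r\ge r_1$. Then choose $c>0$ so large that $U'(r_1)<0$. Since $U\to\infty$, it has a local minimum beyond $r_1$, with a value larger than $1$. Taking $E$ equal to this value gives a well with $Q<0$. Equilibria on the axis are studied in \cite{VZ}.

\subsection{Phase space}\label{sec:phase}

We fix $(E,K,c)$ and write
\begin{equation}
F=b-V,\qquad V(r)=W(r)-Er^2+cr .
\end{equation}
For $a>0$ the pair $(b,K)$ is equivalent to $(\ell,Q)$, through $\ell=aE-b/a$ and $Q=K-b^2/a^2$. For $a=0$ one sets $b=0$.

By Lemmas~\ref{lem:ads} and \ref{lem:ds}, $W''$ is strictly increasing and then strictly decreasing, and either part may be absent. Hence $J=\{r\in\I:W''>2E\}$ is an interval, possibly empty. The function $V'$ increases on $J$ and decreases on each component of its complement. Thus $V$ has at most one local minimum $r_s$. It exists if and only if $V'$ takes both signs on $J$, and it is then the unique zero of $V'$ in $J$. We define
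\begin{equation}
b_+=cr_+-Er_+^2,\quad b_c=\lim_{r\to r_c}V,\quad b_{\max}=\sup_\I V,\quad
b_{\rm in}=\sup_{r<r_s}V,\quad b_{\rm out}=\sup_{r>r_s}V,
\end{equation}
allowing infinite values. There is at most one local maximum on each side of $r_s$, so each of $b_{\rm in}$, $b_{\rm out}$ is the value at that maximum or an end value.

Motion takes place in the components of $\{V\le b\}$. If $b$ is admissible and is neither a critical value nor an end value of $V$, the four generic classes of \cite{CLL} therefore occur exactly as follows:
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|}\hline
Class & Radial endpoints & Range\\\hline
Plunging $\mathcal P$ & $r_+$ and $r_c$ & $b>b_{\max}$\\
Trapped $\mathcal T$ & $r_+$ and a turning point & $b_+<b<b_{\max}$\\
Deflecting $\mathcal D$ & a turning point and $r_c$ & $b_c<b<b_{\max}$\\
Bounded $\mathcal B$ & two turning points & $V(r_s)<b<\min(b_{\rm in},b_{\rm out})$\\\hline
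\end{tabular}
\end{center}
The critical values of $V$ form the separatrix, to which we turn in Section~\ref{sec:sep}.

The nongeneric classes can be read from Table~\ref{tab}. For $\Lambda=0$ the total is the eleven classes of Kerr. For $\Lambda<0$ the three that reach infinity are absent. For $\Lambda>0$ there are seven more: the homoclinic orbit lying inside its spherical orbit, the heteroclinic orbit joining two spherical orbits, the outermost stable spherical orbit and the orbit asymptotic to it, and the spherical orbit at a quadruple root with its two asymptotic orbits. We do not count separately the orbits with $P(r_+)=0$ that approach an extremal horizon asymptotically.

\subsection{Vortical and null geodesics}

For geodesics, $P=Ex+b$ is linear in $x=r^2$. We denote $d/dx$ by a subscript. The next lemma is classical for Kerr (see \cite{Piattella}), and agrees with the tables obtained in \cite{HLKK} for small $|\Lambda|$.

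\begin{lemma}\label{lem:vort}
For admissible constants with $c=0$ and $Q<0$, $R$ has no root in $\I$ if $\lambda\ge0$, and at most one if $\lambda<0$. In particular, all spherical and all bounded geodesics have $Q\ge0$.
\end{lemma}

\begin{proof}
We have $R=G(x)+(2Mr-q^2)(x+K)$. For $\lambda\ge0$ both terms are positive on $\I$, by \eqref{Gfac} and \eqref{hor}. For $\lambda<0$, let $\Delta_0=(r^2+a^2)(1-\lambda r^2)$ and write
\begin{equation}
\frac{R}{(x+z_1)(x+z_2)(1-\lambda x)}=\frac{\kappa+\lambda x}{1-\lambda x}+\frac{2Mr-q^2}{\Delta_0}\cdot\frac{x+a^2}{x+z_1}\cdot\frac{x+K}{x+z_2}.\label{mono}
\end{equation}
The first term has $x$-derivative $\lambda(1+\kappa)/(1-\lambda x)^2<0$. The last two factors of the second term are positive and nonincreasing. The remaining factor is positive, and its derivative has the sign of $2M\Delta_0-(2Mr-q^2)\Delta_0'$. This expression equals $-\Delta_0\Delta'\le0$ at $r_+$, and its own derivative is $-(2Mr-q^2)\Delta_0''<0$. Hence \eqref{mono} has a negative derivative throughout $\I$.
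\end{proof}

We shall also need the inequality
\begin{equation}
\Delta_x^2-2\Delta\Delta_{xx}>0\quad\text{on }\I .\label{conc}
\end{equation}
It holds because the left side is non-negative at $r_+$ and has $x$-derivative $-2\Delta\Delta_{xxx}=3M\Delta/(2r^5)>0$. It states that $\sqrt\Delta$ is strictly concave in $x$. For null geodesics $W$ is replaced by $\sqrt{K\Delta}$. Then $F$ is strictly convex or linear in $x$, and only families A and B can occur.

\section{Separatrix between generic classes}\label{sec:sep}

As in \cite{CLL}, the separatrix is the set of constants for which there is a multiple root, that is, a spherical orbit. The conditions $F=F'=0$ are linear in $(E,b)$. For any charge, the separatrix is therefore parametrized by $(r,K)$ as
\begin{equation}
E=\frac{W'+c}{2r},\qquad b=W-\frac r2(W'-c),\label{sepK}
\end{equation}
subject to \eqref{adm}. For geodesics the constraint \eqref{adm} can be solved as well. We set $c=0$ from now on.

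\subsection{Spherical geodesics in closed form}

For $r\in\I$ with $N(r)\ge0$ and for $0\le\chi\le\pi$, we define $n=\sqrt{Mr-q^2-\lambda r^4}$ and
\begin{align}
\Gamma(r,\chi)&=(1-\lambda a^2)r^2-3Mr+2q^2+2an\cos\chi,\label{Gam}\\
S(r,\chi)&=(Mr-4\lambda r^4)\,\Delta-4n^2(n-a\cos\chi)^2 .
\end{align}

\begin{theorem}\label{thm:sep}
The future-directed timelike spherical geodesics in the exterior are exactly those with
\begin{equation}
\boxed{E=\frac{\Delta-a^2+an\cos\chi}{r\sqrt\Gamma},\qquad \ell=aE+\frac{r(n\cos\chi-a)}{\sqrt\Gamma},\qquad Q=\frac{r^2n^2\sin^2\chi}{\Gamma},}\label{sep}
\end{equation}
where $r\in\I$, $N(r)\ge0$, $0\le\chi\le\pi$ and $\Gamma>0$. At the orbit, $R''=-2S/\Gamma$. It is therefore radially stable for $S>0$, unstable for $S<0$ and marginal for $S=0$.
\end{theorem}

\begin{proof}
Consider a spherical geodesic, and define for the moment $\Gamma=r^2\Delta/(r^2+K)>0$. Then $W=r\Delta/\sqrt\Gamma$ and $xW_x=r(x\Delta_x+\Gamma)/(2\sqrt\Gamma)$. By \eqref{N}, $x\Delta_x=\Delta+N-a^2$. The conditions \eqref{sepK}, which read $E=W_x$ and $b=W-xW_x$, become
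\begin{equation}
E=\frac{\Delta+N-a^2+\Gamma}{2r\sqrt\Gamma},\qquad b=\frac{r\,(a^2-N+\Delta-\Gamma)}{2\sqrt\Gamma}.\label{Eb}
\end{equation}
By Lemma~\ref{lem:vort}, $Q\ge0$. We may thus set $X=(aE-\ell)\sqrt\Gamma/r$ and $Y=\sqrt{Q\Gamma}/r\ge0$. They obey $X^2+Y^2=K\Gamma/r^2=\Delta-\Gamma$. Since $b=aXr/\sqrt\Gamma$, the second equation of \eqref{Eb} is the circle
\begin{equation}
(a-X)^2+Y^2=N .
\end{equation}
Hence $N\ge0$, $X=a-n\cos\chi$ and $Y=n\sin\chi$ for some $\chi\in[0,\pi]$. It follows that $\Gamma=\Delta-a^2-N+2an\cos\chi$, which is \eqref{Gam}, and we obtain \eqref{sep}.

Conversely, the constants \eqref{sep} have $Q\ge0$ and are admissible. They give $K=r^2(\Delta-\Gamma)/\Gamma$, so the two definitions of $\Gamma$ agree, and they satisfy \eqref{Eb}.

For the second derivative, note that $2x^2\Delta_{xx}=rN'=Mr-4\lambda r^4$ and $x\Delta_x-\Gamma=2n(n-a\cos\chi)$. Thus
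\begin{equation}
S=2x^2\Delta\Delta_{xx}-(x\Delta_x-\Gamma)^2 .\label{S2}
\end{equation}
With $h=x+K=x\Delta/\Gamma$, differentiating $W^2=\Delta h$ twice gives
\begin{equation}
4W^3W_{xx}=2\Delta\Delta_{xx}h^2-(h\Delta_x-\Delta)^2=h^2S/x^2 .
\end{equation}
At a multiple root, $R''=-8xWW_{xx}=-2S/\Gamma$.
\end{proof}

For $q=0$ and $\chi=0,\pi$, \eqref{sep} reduces to the equatorial formulae of \cite{BPT,SS}.

\begin{lemma}\label{lem:S}
If $r\in\I$, $N(r)\ge0$ and $S(r,\chi)\ge0$, then $n>a$ and $\Gamma(r,\chi)>0$.
\end{lemma}

\begin{proof}
$S\ge0$ requires $N'(r)=M-4\lambda r^3\ge0$. Then $N$ increases on $[r_+,r]$, so $N(r)>a^2$ by \eqref{hor}, and $x\Delta_x>0$ by \eqref{N}. The identity \eqref{S2} holds for either sign of $\Gamma$. With \eqref{conc} it gives $(x\Delta_x-\Gamma)^2<(x\Delta_x)^2$, so $\Gamma>0$.
\end{proof}

The marginally stable spherical geodesics, innermost and outermost, are therefore exactly the solutions with $r\in\I$ of
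\begin{equation}
a\cos\chi=n-\frac{\sqrt{(Mr-4\lambda r^4)\,\Delta}}{2n}.\label{isso}
\end{equation}

\subsection{Black holes that admit bounded geodesics}

\begin{theorem}\label{thm:exist}
Every black hole with $\lambda\le0$ admits bounded geodesics. For $\lambda>0$, let $r_*$ be the largest root in $0<r<(M/8\lambda)^{1/3}$ of
\begin{equation}
Z(r)=M^2r-2Mq^2+16\lambda q^2r^3-10\lambda Mr^4 .
\end{equation}
Then bounded geodesics, equatorial or not, exist if and only if $r_*$ exists, $r_*>r_+$ and $S(r_*,0)>0$. For Kerr--de Sitter this reads
\begin{equation}
\boxed{r_*=\Big(\frac{3M}{10\Lambda}\Big)^{1/3}>r_+,\qquad \Delta(r_*)>6\Big(\sqrt{\tfrac{9}{10}Mr_*}-a\Big)^2 .}\label{crit}
\end{equation}
\end{theorem}

\begin{proof}
We first show that bounded geodesics exist if and only if $S(r,0)>0$ for some $r\in\I$ with $N\ge0$. Take a bounded geodesic with turning points $r_1<r_2$. At fixed $E$ and $\ell$, raise $K$ to the maximum of $P^2/\Delta-r^2$ on $[r_1,r_2]$. This preserves \eqref{adm}. The new $F$ is nonpositive on $[r_1,r_2]$ and vanishes at an interior point $r$. By Table~\ref{tab} this root is double, so $R''<0$ and $S(r,\chi)>0$. Since $n>a$, we have $S(r,0)\ge S(r,\chi)>0$.

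Conversely, if $S(r,0)>0$, then $S(r,\chi)>0$ for small $\chi>0$. Lemma~\ref{lem:S} and Theorem~\ref{thm:sep} give a stable spherical geodesic with $Q>0$. Lowering $K$ slightly turns its double root into two turning points.

At large $r$,
\begin{equation}
S(r,\tfrac\pi2)\sim Mr^3\quad(\lambda=0),\qquad S(r,\tfrac\pi2)\sim-4\lambda(1-\lambda a^2)r^6\quad(\lambda<0).\label{large}
\end{equation}
Both are positive and $S(r,0)\ge S(r,\pi/2)$ there. This proves the claim for $\lambda\le0$.

Let $\lambda>0$. Positivity of $S$ requires $r_+<r<r_N\equiv(M/4\lambda)^{1/3}$. If this interval is empty, both sides of the equivalence are false. Otherwise $N>a^2$ on it, so $(\Delta/r^2)'=2(N-a^2)/r^3>0$ and the interval lies in $\I$. On it we define
\begin{equation}
\Psi(r)=\frac{S(r,0)}{r^3N'}=\frac{\Delta}{r^2}-\frac{4N}{r^3N'}(n-a)^2,\qquad \Psi(r_+)\le0 .
\end{equation}
Using $n'=N'/(2n)$ and $3N'+rN''=3(M-8\lambda r^3)$, we find
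\begin{equation}
\Psi'=-(n-a)^2\Big[\frac2{r^3}+\Big(\frac{4N}{r^3N'}\Big)'\Big]=\frac{6(n-a)^2}{r^4N'^2}\,Z,\qquad Z=2N(M-8\lambda r^3)-rN'^2 .
\end{equation}
Expanding the last expression gives the quartic of the statement. It also shows that $Z<0$ on the part of the interval where $8\lambda r^3\ge M$. For $0<8\lambda r^3<M$,
\begin{equation}
\frac{Z}{M-8\lambda r^3}=Mr-2q^2-\frac{2\lambda Mr^4}{M-8\lambda r^3}.
\end{equation}
The last fraction is a power series in $r$ with non-negative coefficients, so the right side is strictly concave. It tends to $-\infty$ as $8\lambda r^3\to M$. Hence $\Psi'$ is positive on at most one interval, which ends at $r_*$. Since $\Psi(r_+)\le0$, the function $\Psi$ is positive somewhere if and only if $r_*$ exists, $r_*>r_+$ and $\Psi(r_*)>0$.

For $q=0$ we have $\lambda r_*^3=M/10$, $N=\frac9{10}Mr_*$ and $r_*N'=\frac35Mr_*$, which gives \eqref{crit}.
\end{proof}

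For $a=0$, \eqref{crit} is the known bound $\Lambda M^2<4/5625$ \cite{SH}. The existence of stable \emph{equatorial circular} orbits in Kerr--de Sitter, and the merging of the innermost and outermost ones, were analyzed in \cite{SS}. Theorem~\ref{thm:exist} shows that the same threshold governs all bounded geodesics, and extends it to $q\neq0$.

\subsection{The Kerr case}

Let $\lambda=q=0$ and $M=1$, with $a=1$ allowed. Then
\begin{equation}
E=\frac{r^{3/2}-2r^{1/2}+a\cos\chi}{r^{3/4}\sqrt{r^{3/2}-3r^{1/2}+2a\cos\chi}},\qquad Q=\frac{r^{5/2}\sin^2\chi}{r^{3/2}-3r^{1/2}+2a\cos\chi},
\end{equation}
and \eqref{isso} becomes $a\cos\chi=\sqrt r-\sqrt\Delta/2$. The energy of an inclined orbit is thus the equatorial energy of \cite{BPT} with $a$ replaced by $a\cos\chi$. One chart covers the three parts of the separatrix of \cite{CLL}, and the boundary $Q=0$, given there by a quartic, is $\chi=0,\pi$.

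At $r=2$ the spherical orbit exists for $a\cos\chi>1/\sqrt2$, has $E<1$ for $a\cos\chi>2(\sqrt2-1)$, and is stable for $a(1+2\cos\chi)>2\sqrt2$. For $\chi=0$ these are the distinguished spins $a_c^{(1)}$, $a_c^{(2)}$ and $a_c^{(4)}$ of \cite{CLL}.

One range in \cite{CLL} must be reduced. For $E>1$ the separatrix is labelled there by $e=(|r_4|+r)/(|r_4|-r)$, where $r_4$ is the negative root of $R$, and all $e>1$ are listed as allowed. The two roots other than the double root $r$ have product $-a^2Q/[(E^2-1)r^2]\le0$, so they can be ordered as $r_4\le0\le r_3$. The sum of all roots is $2r+r_3+r_4=-2/(E^2-1)<0$. Hence $|r_4|>2r$, and timelike geodesics have $e<3$.

\section{Conclusion}\label{sec:ccl}

The root structures of future-directed motion outside a Kerr--Newman--(anti-)de Sitter black hole are those of Table~\ref{tab}. Electric charge changes the ranges of the constants in which they occur, but apart from exact force balance it adds no structure to the list. A negative cosmological constant removes family B from the Kerr list, and a positive one replaces family C by family D. A second potential well never forms.

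The Kerr restrictions on bounded motion persist for charged particles when $\Lambda\ge0$, in the form of Theorem~\ref{thm:well}. For $\Lambda<0$ the restriction $Q\ge0$ holds for geodesics and fails for charged particles. For geodesics, the separatrix and its marginally stable curve are given by \eqref{sep} and \eqref{isso}, and Theorem~\ref{thm:exist} decides which black holes have bounded orbits.

We have not treated black hole interiors or naked singularities. It would also be natural to look for the analogue of Theorem~\ref{thm:exist} at a fixed nonzero particle charge, and to describe the full region of vortical bounded orbits for $\Lambda<0$.

\appendix
\section{Realization of the root structures}\label{app}

We take $q=c=0$. For $\lambda=0$, all twelve structures occur in Kerr \cite{CLL}. For $\lambda\ne0$ we use the following observation. If $a>0$ and $Q>0$, small changes of $(E,b)$ at fixed $K$ preserve admissibility, and they add an arbitrary small linear function of $x$ to $F$. A triple root can therefore be \emph{unfolded} into one simple root, into three simple roots, or into a double root with a simple root on either side.

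\paragraph{Family A.} Take $a>0$, $E<0$ and $K\ge b^2/a^2$. The choice $b=0$ gives $|-\rangle$. The choice $-Er_+^2<b<-Er_c^2$ gives $|+\bullet-\rangle$. For $\lambda>0$ this follows from Corollary~\ref{cor}. For $\lambda<0$ it holds because $P$ decreases while $W$ increases.

\paragraph{Family C for $\lambda<0$.} Take $a>0$. The function $S(r,\pi/2)$ equals $-4N^2<0$ at $r_+$ and is positive at large $r$ by \eqref{large}. At one of its zeros, Lemma~\ref{lem:S} and Theorem~\ref{thm:sep} give a root of order at least three, with $Q>0$. The structure must be $|+{\bullet}{\bullet}{\bullet}-\rangle$. Unfolding it gives the other three structures with three roots.

In Kerr with $0<a<M$, take $\chi=\pi/3$ and let $r\to\infty$. Then $S>0$, $E\to1$ and $b=ar(a-n\cos\chi)/\sqrt\Gamma\to-\infty$. At a fixed large $r$ we thus have $S>0$ and $P(r_+)<0$, and these inequalities persist for small $\lambda<0$. This gives $|-{\bullet\bullet}-\rangle$. Lowering $K$ slightly gives $|-\bullet+\bullet-\rangle$.

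\paragraph{Structures $|-\cdots+\rangle$ for $\lambda>0$.} Fix $0<a<M$ and $\chi=\pi/3$, and let $\lambda\to0^+$. On the range $1/8\le\lambda r^3/M\le1/4$ we have, uniformly, $r\to\infty$, $\Delta/r^2\to1$, $\Gamma/r^2\to1$, $E\to1$ and $b\to-\infty$. At the lower end $S\sim Mr^3/2>0$, and at the upper end $S<0$. At a zero of $S$ in between, there is a root of order at least three and $P(r_+)<0$. The structure must be $|-{\bullet}{\bullet}{\bullet}+\rangle$. Unfolding it gives $|-\bullet+\rangle$ and the other three structures of D with three roots.

\paragraph{Structures $|+\cdots+\rangle$ for $\lambda>0$.} Take $a=\ell=0$ and $E>0$. For $K=0$, $F$ has the sign of $E^2-(1-2M/r-\lambda r^2)$. The bracket is strictly concave and vanishes at both horizons. Varying $E$ gives $|+\rangle$, $|+{\bullet\bullet}+\rangle$ and $|+\bullet-\bullet+\rangle$.

For general $K$, $R=r[\lambda r^5+(E^2-1+\lambda K)r^3+2Mr^2-Kr+2MK]$. Given $\rho_1,\dots,\rho_4$ with elementary symmetric polynomials $\sigma_i$, this equals $\lambda r(r+\sigma_1)\prod_i(r-\rho_i)$ if
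\begin{equation}
\begin{aligned}
\lambda&=\frac{\sigma_1\sigma_4}{(\sigma_1\sigma_2-\sigma_3)(\sigma_1\sigma_3-\sigma_4)},&\qquad 2M&=\lambda(\sigma_1\sigma_2-\sigma_3),\\
K&=\lambda(\sigma_1\sigma_3-\sigma_4),& E^2&=1-\lambda(K+\sigma_1^2-\sigma_2).
\end{aligned}
\end{equation}
When all $\rho_i=1$ we find $\lambda=1/75$, $M=2/15$, $K=1/5$, $E^2=108/125$ and $\Delta(1)=18/25$. All are positive, so this is a black hole with $1\in\I$ and admissible constants. By continuity, any four numbers close to $1$ are the roots of $F$ for some Schwarzschild--de Sitter black hole. This realizes the eight structures with four roots and completes the proof of Theorem~\ref{thm:class}.

\end{document}
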